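\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\pt}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\tn}{\tilde n}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{Confined run-and-tumble model: a short proof of the convergence to the confined Fokker-Planck model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Micro-organisms swimming between two plates gather on the plates, so kinetic models for them couple a bulk density to two wall densities. Fu, Liang, Perthame and Tang proposed such a confined run-and-tumble model (CRTM). Their main theorem says that, for small and frequent tumbles, it converges to the confined Fokker-Planck model (CFPM). We give a short proof that uses no boundary layer expansion. When the bulk and the walls are tested with one and the same function, the exchange terms cancel, and the limit takes a single Taylor expansion of that function. All the equations and boundary conditions of the CFPM are then read off from the limiting identity. The only a priori information used is positivity and conservation of mass.
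\end{abstract}

\section{Introduction}

A bacterium such as \emph{E.~coli} swims along straight segments separated by random turns, a motion modelled as a velocity jump process since \cite{Stroock}. In a confined environment, swimming cells are found disproportionately near the walls \cite{Rothschild,LiTang}. A simple mechanism accounts for this: a cell that hits a wall remains there until it has turned away.

When the orientation diffuses, this rule gives the confined Fokker-Planck model (CFPM) of \cite{Lee,WHB}, analyzed in \cite{FPT} and extended to curved walls in \cite{curved}. When the orientation jumps, it gives the confined run-and-tumble model (CRTM) of Fu, Liang, Perthame and Tang \cite{FLPT}. Related bulk--wall systems arise when a spatial diffusivity vanishes \cite{BDJP,AOY}. Besides a long-time result adapted from \cite{FPT}, the paper \cite{FLPT} contains the theorem that concerns us: in the forward peaked scaling of \cite{Pomraning}, the CRTM converges to the CFPM \cite[Theorem~4.2]{FLPT}.

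The only proof we know is the original one. It takes the limit of each equation separately. The collision terms are cut into eight integrals according to the position of the angle, and the wall density $n^\ep_+$ is expanded at the grazing angles. The limit of $n_+^\ep(t,0)/\ep$ is then identified and inserted in a further expansion of the re-emitted flux. These steps involve traces and endpoint derivatives of the solutions, which the mass bound does not control.

We reverse the order: we add the equations first, pass to the limit in the sum, and separate them afterwards. The limit in $\ep$ then takes a few lines, and none of the expansions above is needed. The wall equations and the zero inflow condition come from the jump of one function of bounded variation. The Dirichlet condition on the wall densities comes from a convexity argument in one variable.

Several ingredients are borrowed. Moving the collision operator to the test function is the usual method of diffusion approximation \cite{EK}, and \cite{FLPT} uses it too. Our limiting identity is the very weak formulation of \cite{FPT}. Tzella, Loghin, Needham and Vanneste \cite{TLNV} recover its stationary version from a lattice Markov chain, which is the closest precedent for our Step~I. They also study the grazing points by a similarity solution in Kolmogorov's scaling $L-y\sim|\theta|^3$. Our Step~III uses this scaling, integrates across the wall much as the mass variable of \cite{AOY} does, and ends as in Hopf's boundary lemma. What we add is the deduction of every boundary condition from the very weak formulation, for measures and variable coefficients.

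Section~\ref{sec:CRTM} recalls the CRTM and writes it as one identity. Section~\ref{sec:limit} states and proves the theorem. Section~\ref{sec:sources}, which the proof does not use, explains why the point sources of the CFPM must be read as we read them. Section~\ref{sec:conclusion} concludes.

\section{The confined run-and-tumble model (CRTM)}\label{sec:CRTM}

Cells move with speed $V>0$ and orientation $\theta\in\T=\mathbb R/2\pi\mathbb Z$ between the plates $y=\pm L$. Set $\Omega=[-L,L]\times\T$, $I_+=(0,\pi)$ and $I_-=(-\pi,0)$. The bulk density $n^\ep\ge0$ lives on $\Omega$. The wall densities $n_\pm^\ep\ge0$ live on $\overline{I_\pm}$, and \emph{we always extend them by zero to $\T$}. Tumbles are described by kernels $K_\ep(y,\theta,z)\ge0$ and $K_{\ep\pm}(\theta,z)\ge0$, for $0<\ep<1$, under the hypotheses of \cite[Assumption~4.1]{FLPT}.

\begin{assumption}\label{ass:K}
The kernels have period $2\pi/\ep$ in $z$. For $|z|\le\pi/\ep$, they are even in $z$ and vanish outside $[-1,1]$. Both $K_\ep$ and $\pt_\theta K_\ep$ have period $2\pi$ in $\theta$.
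\end{assumption}

With $k=\int_{-1}^1K_\ep\,dz$, the tumbling operator and its adjoint are
\begin{align*}
Q_\ep\varphi(\theta)&=\frac1{\ep^2}\int_{-1}^1K_\ep(y,\theta,z)\,[\varphi(\theta+\ep z)-\varphi(\theta)]\,dz,\\
Q_\ep^*n(\theta)&=\frac1{\ep^2}\Big[\int_\T\frac1\ep K_\ep\Big(y,\theta',\frac{\theta-\theta'}\ep\Big)n(\theta')\,d\theta'-k(y,\theta)n(\theta)\Big].
\end{align*}
The same formulas with $K_{\ep\pm}$ define $Q_{\ep\pm}$ and $Q^*_{\ep\pm}$. The scaled CRTM is
\begin{subequations}\label{CRTM}
\begin{align}
&\pt_tn^\ep+V\sin\theta\,\pt_yn^\ep-Q_\ep^*n^\ep=0,&&|y|<L,\ \theta\in\T,\label{CRTMa}\\
&\pt_tn^\ep_\pm-Q^*_{\ep\pm}n^\ep_\pm=\pm V\sin\theta\,n^\ep(t,\pm L,\theta),&&\theta\in I_\pm,\label{CRTMb}
\end{align}
\end{subequations}
with initial data $n_0$, $n_{0\pm}$. We put $\mu_0=n_0+\sum_\pm n_{0\pm}\delta_{y=\pm L}$.

\paragraph{Boundary conditions.}
Cells that turn away from a wall return to the bulk:
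\begin{equation}\label{CRTMbc}
\mp V\sin\theta\,n^\ep(t,\pm L,\theta)=\frac1{\ep^3}\int_{I_\pm}K_{\ep\pm}\Big(\theta',\frac{\theta-\theta'}\ep\Big)n^\ep_\pm(t,\theta')\,d\theta',\qquad\theta\in I_\mp.
\end{equation}
Since $n^\ep_\pm=0$ on $I_\mp$, the right-hand side is $Q^*_{\ep\pm}n^\ep_\pm$. So \eqref{CRTMbc} says exactly that \eqref{CRTMb} holds on the whole circle.

\paragraph{Weak form and mass conservation.}
A \emph{test function} is a function $\Phi$ on $[0,\infty)\times\Omega$, vanishing for large $t$, such that $\pt_t\Phi$, $\pt_y\Phi$ and $\pt_\theta^j\Phi$, $0\le j\le3$, are continuous. It need not vanish on the walls, and we write $\Phi_\pm=\Phi|_{y=\pm L}$. Brackets denote integration in all variables, time included.

Multiply \eqref{CRTMa} by $\Phi$, multiply \eqref{CRTMb} on the whole circle by $\Phi_\pm$, integrate and add. The boundary terms from the integration by parts in $y$ cancel the right-hand sides of \eqref{CRTMb}, leaving
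\begin{equation}\label{weakeps}
\big\langle n^\ep,(\pt_t+V\sin\theta\,\pt_y+Q_\ep)\Phi\big\rangle+\sum_\pm\big\langle n^\ep_\pm,(\pt_t+Q_{\ep\pm})\Phi_\pm\big\rangle=-\int_\Omega\Phi(0,\cdot)\,d\mu_0 .
\end{equation}
No trace appears here. For measure data, \eqref{weakeps} is the weak form of the model; it is Dynkin's formula for the underlying piecewise deterministic process \cite{Davis}. As in \cite{FLPT}, we consider given non-negative weak solutions, and we use nothing about them beyond \eqref{weakeps}. Taking $\Phi=\Phi(t)$ shows that the masses of $n^\ep$, $n^\ep_+$, $n^\ep_-$ add up to $M=\mu_0(\Omega)$ for almost every $t$.

\section{The Fokker-Planck limit}\label{sec:limit}

The CFPM consists of the equations
\begin{subequations}\label{FP}
\begin{align}
&\pt_t\tn+V\sin\theta\,\pt_y\tn-\pt_\theta^2(D\tn)=0,&&|y|<L,\ \theta\in\T,\label{FPa}\\
&\pt_t\tn_\pm-\pt^2_\theta(D_\pm\tn_\pm)=\pm V\sin\theta\,\tn(t,\pm L,\theta),&&\theta\in I_\pm,\label{FPb}
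\end{align}
\end{subequations}
and the boundary conditions
\begin{subequations}\label{BC}
\begin{align}
&\tn(t,\pm L,\theta)=0,&&\theta\in I_\mp,\label{BCa}\\
&\tn_\pm(t,\theta_0)=0,&&\theta_0\in\{0,\pi\},\label{BCb}\\
&[\pt_\theta(D\tn)]_{\theta_0}=-\sum_\pm[\pt_\theta(D_\pm\tn_\pm)]_{\theta_0}\,\delta_{y=\pm L},&&\theta_0\in\{0,\pi\},\label{BCc}
\end{align}
\end{subequations}
where $[f]_{\theta_0}=f(\theta_0+)-f(\theta_0-)$.\footnote{For $\theta_0=\pi$, the condition is printed with the opposite sign in \cite[(4.2e)]{FLPT}. The sign used here is the one that conserves mass, and it agrees with \cite{curved}.} Periodicity is built in by working on $\T$. We call the four points $(\pm L,\theta_0)$ the \emph{corners}.

\paragraph{Weak form.}
The unknowns are measures, and a partial integral of a measure means the corresponding marginal. Equations \eqref{FP} and \eqref{BCa} are meant in distributions, the traces being one-sided limits as $y\to\pm L$ after testing in $(t,\theta)$. As in \cite{FLPT}, the corner conditions are integrated in time. For $0\le\eta\in C_c^\infty(0,\infty)$, let
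\[
w_\pm=D_\pm\int\eta\,\tn_\pm\,dt,\qquad j_\pm=\pm V\sin\theta\int\eta\,\tn(t,\pm L,\theta)\,dt .
\]
Condition \eqref{BCb} means that, near each endpoint of $I_\pm$, the measure $\int\eta\,\tn_\pm dt$ has a density tending to $0$ at that endpoint. The weak form of \eqref{BCc} results from multiplying \eqref{FPa} by $\Phi=\eta(t)\varphi(y,\theta)$, with $\varphi\in C^3(\Omega)$, and integrating by parts on $I_+$ and $I_-$:
\begin{equation}\label{corner}
\big\langle\tn,(\pt_t+V\sin\theta\,\pt_y+D\pt_\theta^2)\Phi\big\rangle
=\sum_\pm\ \lim_{(\alpha,\beta)\uparrow I_\pm}\Big\{\int_\alpha^\beta\varphi_\pm\,dj_\pm+\varphi_\pm w_\pm'\Big|_\alpha^\beta\Big\}.
\end{equation}
Here $\alpha,\beta$ are continuity points of $w'_\pm$. The first term in the braces is the outflow and the second gives the point sources. If $w_\pm'$ is finite at the endpoints, as \cite{FLPT} presumes, the two terms converge separately. Section~\ref{sec:sources} shows that in general they must be kept together.

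\paragraph{Coefficients.}
The diffusion coefficients are $D=\lim_{\ep\to0}D_\ep$ and $D_\pm=\lim_{\ep\to0}D_{\ep\pm}$, where
\begin{equation}\label{defD}
D_\ep(y,\theta)=\frac12\int_{-1}^1z^2K_\ep(y,\theta,z)\,dz,\qquad D_{\ep\pm}(\theta)=\frac12\int_{-1}^1z^2K_{\ep\pm}(\theta,z)\,dz .
\end{equation}
Their regularity is left implicit in \cite{FLPT}. We spell out what we use.

\begin{assumption}\label{ass:D}
\leavevmode
\begin{itemize}
\item[(R1)] The limits $D$, $D_\pm$ are uniform limits, and they are continuous.
\item[(R2)] Near each corner, the wall coefficient $D_\pm$ is positive, and $D$ is either positive or Lipschitz in $\theta$ uniformly in $y$.
\end{itemize}
\end{assumption}

The proof in \cite{FLPT} uses (R1) when it replaces $D_\ep$ by $D$ and takes weak limits of measures in its (4.15). It uses the positivity of $D_\pm$ when it cancels this factor to reach \eqref{BCb}, a condition that can plainly fail if $K_{\ep+}=0$. The condition on $D$ holds as soon as the derivative $\pt_\theta K_\ep$ of Assumption~\ref{ass:K} is uniformly bounded; in particular $D$ may vanish. In the example of \cite{FLPT}, where $K_\ep=k(y,\theta)(1-|z|)$ and $K_{\ep\pm}=k_\pm(\theta)(1-|z|)$ for $|z|\le1$, any continuous positive rates will do.

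We write $\M^1$ for bounded measures.

\begin{theorem}[{\cite[Theorem 4.2]{FLPT}}]\label{main}
Let $n_0$, $n_{0\pm}$ be non-negative bounded measures independent of $\ep$, and let Assumptions~\ref{ass:K} and~\ref{ass:D} hold. Along a subsequence, and for every $T>0$, the solutions of the CRTM \eqref{CRTM}--\eqref{CRTMbc} satisfy
\[
n^\ep\overset{*}{\rightharpoonup}\tn\ \text{ in }L^\infty\big([0,T];\M^1(\Omega)\big),\qquad
n_\pm^\ep\overset{*}{\rightharpoonup}\tn_\pm\ \text{ in }L^\infty\big([0,T];\M^1(\overline{I_\pm})\big).
\]
Every such limit solves the CFPM \eqref{FP}--\eqref{BC}, with initial datum $\mu_0$ in the sense of \eqref{weak} below.
\end{theorem}

\begin{proof}
There are four steps:
\begin{enumerate}
\item[I.] the limit of \eqref{weakeps}, which contains \eqref{FPa};
\item[II.] the wall equations \eqref{FPb} and the inflow condition \eqref{BCa};
\item[III.] the Dirichlet condition \eqref{BCb};
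\item[IV.] the point sources \eqref{BCc}.
\end{enumerate}
Only Step~I involves $\ep$, and only Steps~III and~IV use (R2).

\medskip\noindent\textbf{Step I.}
By the mass bound, a subsequence converges weakly-$*$ in $L^\infty([0,\infty);\M^1)$ to non-negative limits of total mass $M$. Apply Taylor's formula to $\Phi$ in the definition of $Q_\ep$. The first order term vanishes because the kernel is even, so
\[
|Q_\ep\Phi-D_\ep\pt_\theta^2\Phi|\le\tfrac\ep3D_\ep\|\pt_\theta^3\Phi\|_\infty .
\]
By (R1), $Q_\ep\Phi$ converges uniformly to the continuous function $D\pt_\theta^2\Phi$, and likewise on the walls. We may therefore pass to the limit in \eqref{weakeps}. With
\[
\mu=\tn+\sum_\pm\tn_\pm\delta_{y=\pm L},\qquad\sigma=D\tn+\sum_\pm D_\pm\tn_\pm\delta_{y=\pm L},
\]
we obtain, for every test function,
\begin{equation}\label{weak}
\langle\mu,\pt_t\Phi\rangle+\langle\tn,V\sin\theta\,\pt_y\Phi\rangle+\langle\sigma,\pt^2_\theta\Phi\rangle=-\int_\Omega\Phi(0,\cdot)\,d\mu_0 .
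\end{equation}
This is the very weak formulation of the CFPM. Test functions supported in $\{t>0,\ |y|<L\}$ give \eqref{FPa}.

\medskip\noindent\textbf{Step II.}
For $\psi\in C_c^\infty((0,\infty)\times\T)$, consider two bounded measures in the variable $y\in\mathbb R$, both carried by $[-L,L]$:
\[
J=\iint V\sin\theta\,\psi\,\tn\,d\theta\,dt,\qquad\nu=\iint(\mu\,\pt_t\psi+\sigma\,\pt_\theta^2\psi)\,d\theta\,dt .
\]
With $\Phi=\chi(y)\psi(t,\theta)$, identity \eqref{weak} says that $J'=\nu$ on $\mathbb R$. Hence $J$ is a function of bounded variation. It vanishes outside $[-L,L]$, so its limits from inside satisfy
\begin{equation}\label{jump}
\pm J(\pm L)=-\nu(\{\pm L\}).
\end{equation}
Being a function, $J$ has no atoms. As $\psi$ is arbitrary, the measure $\sin\theta\,\tn$ vanishes on $\{y=\pm L\}$. So if $\psi$ is supported in $\{\sin\theta\ne0\}$, only the wall density contributes to the atom of $\nu$:
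\[
\nu(\{\pm L\})=\langle\tn_\pm,\pt_t\psi+D_\pm\pt_\theta^2\psi\rangle .
\]
Thus the traces exist, and \eqref{jump} is equation \eqref{FPb} on $I_+\cup I_-$. On $I_\mp$, where $\tn_\pm=0$, it reduces to \eqref{BCa}.

\medskip\noindent\textbf{Step III.}
The reflections $\theta\mapsto\pi-\theta$ and $(y,\theta)\mapsto(-y,-\theta)$ preserve the form of \eqref{weak}, so we treat only the corner $(L,0)$. Fix $0\le\eta\in C_c^\infty(0,\infty)$. For $\chi\in C^1([-L,L])$ with $0\le\chi\le1$, let $G[\chi]=\iint\eta\chi\,\sigma\,dy\,dt$, a non-negative measure on $\T$. Taking $\Phi=\eta(t)\chi(y)\varphi(\theta)$ in \eqref{weak} gives
\begin{equation}\label{ODE}
G[\chi]''=-V\sin\theta\iint\eta\chi'\,\tn\,dy\,dt-\iint\eta'\chi\,\mu\,dy\,dt .
\end{equation}
Both terms on the right are bounded measures, the last of total variation at most $M\|\eta'\|_{L^1}$. So $G[\chi]$ is a Lipschitz function, and $G[\chi]\le G[1]\le C$. Here and below, $c,C>0$ do not depend on $\chi$ or $h$.

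Let $D_0(y)=D(y,0)$. For $h>0$, define
\[
\chi_h(y)=\exp\Big(-\frac1{h^3}\int_y^L(D_0+h)\,dy'\Big),\qquad G_h=G[\chi_h],\qquad B_h=\iint\eta\chi_h\,(D_0+h)\,\tn\,dy\,dt .
\]
The first term on the right of \eqref{ODE} is then $-h^{-3}V\sin\theta\,B_h$. As $h\downarrow0$, the functions $\chi_h$ and $G_h$ decrease, so $a=\lim_{h\to0}G_h(0)$ exists. Since $\chi_h(L)=1$, we have $0\le w_+\le G_h$. Hence $w_+$ is a bounded function, and its essential upper limit at $0$ is at most $a$. As $D_+(0)>0$, it suffices to prove that $a=0$.

We first compare $B_h$ with $G_h$. Either alternative in (R2) gives a small $r>0$ such that
\[
c\,(D_0+h)\le D+h\le C(D_0+h)\qquad\text{for }y\ge L-r,\quad|\theta|\le h\le r .
\]
For $y<L-r$ we have $\chi_h\le e^{-r/h^2}$. Therefore, with the bounded measure $\rho=\iint\eta\,\tn\,dy\,dt$, and up to measures of mass $O(e^{-r/h^2})$,
\begin{equation}\label{compare}
B_h\le C(G_h+h\rho)\ \text{ on }(-h,h),\qquad B_h\ge c\,G_h\ \text{ on }(-h,0).
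\end{equation}
The second inequality holds because $\tn_+=0$ on $I_-$.

Now set $g_h(s)=G_h(hs)$ for $|s|\le1$. By \eqref{ODE}, uniformly over Borel sets $A\subset(-1,1)$,
\[
g_h''(A)=h\,G_h''(hA)=-\frac V{h^2}\int_{hA}\sin\theta\,dB_h+O(h).
\]
Inserting \eqref{compare} and $|\theta|/2\le|\sin\theta|\le|\theta|$, we find
\begin{align*}
|g_h''(A)|&\le C|A|+C\rho(\{0<|\theta|<h\})+O(h)=C|A|+o(1),\\
g_h''(A)&\ge c\int_A|s|\,g_h\,ds-O(h)\qquad\text{if }A\subset(-1,0).
\end{align*}
The first line and $0\le g_h\le C$ make the $g_h$ uniformly Lipschitz. Along a subsequence they converge uniformly to a function $g\ge0$ with, in distributions,
\begin{equation}\label{Airy}
|g''|\le C\ \text{ on }(-1,1),\qquad g''\ge c\,|s|\,g\ \text{ on }(-1,0).
\end{equation}

Clearly $g(0)=a$. For $h\le h_0$ we have $g_h(s)\le G_{h_0}(hs)$. Letting $h\to0$ and then $h_0\to0$ gives $g\le a$. So the $C^1$ function $g$ has a maximum at $0$, and $g'(0)=0$. On $[-1,0]$ it is convex, so it lies above its tangent at $0$, and thus $g\equiv a$ there. The second inequality in \eqref{Airy} now forces $a=0$. This proves \eqref{BCb}. In particular, $\tn_\pm$ puts no mass on the endpoints of $I_\pm$.

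\medskip\noindent\textbf{Step IV.}
On $I_\pm$, the distribution $j_\pm$ is non-negative, hence a Radon measure. Integrating \eqref{FPb} against $\eta$ gives
\begin{equation}\label{wall}
j_\pm=-w_\pm''-\int\eta'\,\tn_\pm\,dt\qquad\text{on }I_\pm .
\end{equation}
So $w'_\pm$ has locally bounded variation. For $\alpha,\beta$ near the endpoints, two integrations by parts turn the expression in braces in \eqref{corner} into
\[
w_\pm\,\pt_\theta\varphi_\pm\Big|_\alpha^\beta-\big\langle\tn_\pm,\mathbf 1_{(\alpha,\beta)}\,(\pt_t+D_\pm\pt_\theta^2)\Phi_\pm\big\rangle .
\]
By Step~III this tends to $-\langle\tn_\pm,(\pt_t+D_\pm\pt_\theta^2)\Phi_\pm\rangle$. Hence the limits in \eqref{corner} exist, and \eqref{corner} is the identity \eqref{weak}.
\end{proof}

\section{The strength of the point sources}\label{sec:sources}

For stationary solutions with constant coefficients, the similarity solution and the computations of \cite{TLNV} indicate that $\tn_+$ vanishes like $\sqrt\theta$. The two terms in the braces of \eqref{corner} then diverge separately. We check here that this divergence does occur for the limits in Theorem~\ref{main}, so that the theorem cannot be sharpened by splitting the two terms.

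We use the weight $\eta(t)=te^{-t}$. Since $\eta(0)=0$ and $\eta,\eta'\in L^1$, the mass bound and a cut-off in time extend \eqref{weak}, and with it Steps~II--IV, to this weight.

\begin{proposition}
In Theorem~\ref{main}, suppose that $D$ and $D_+$ are positive everywhere and that $\tn_+\not\equiv0$. Then $w_+'(0+)=+\infty$ for $\eta(t)=te^{-t}$.
\end{proposition}

\begin{proof}
By \eqref{wall}, $j_+\ge0$ and $w_+\ge0=w_+(0+)$, the limit $b=w_+'(0+)$ exists in $[0,\infty]$. Suppose that $b<\infty$. Then $j_+$ has finite mass near $0$.

Choose $\delta>0$ with $V\delta^3\le8\min D$, and $R\ge4\delta$ with $VR^3\ge128\max D$. Let $\zeta(s)=\sin^4((s+\delta)/R)$ for $0\le s+\delta\le\pi R$, and $\zeta=0$ elsewhere. Where $\zeta>0$, we have $\zeta''/\zeta\ge12(s+\delta)^{-2}-16R^{-2}$. Considering separately $s+\delta\le R/2$ and $s+\delta\ge R/2$, we get
\[
D\zeta''+V\min(s,s/2)\,\zeta\ge0
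\]
for every value taken by $D$. So, for small $h$, the function $\varphi=e^{(y-L)/h^3}\zeta(\theta/h)$ satisfies $V\sin\theta\,\pt_y\varphi+D\pt_\theta^2\varphi\ge0$.

Insert it in \eqref{corner}. By Step~IV the lower wall contributes $O(h^{-2}e^{-2L/h^3})$, so
\[
\zeta(0)\,b\le\int_{I_+}\zeta(\theta/h)\,dj_+-\langle\tn,\eta'\varphi\rangle+o(1).
\]
Since $D>0$ and $G[1]$ is a function, $\tn$ has no mass on $\{\theta=0\}$. The right-hand side therefore tends to $0$ by dominated convergence, and $b=0$. Finally, $\eta'\ge-\eta$ and \eqref{wall} give $w_+''\le w_+/D_+$. With $w_+(0+)=w_+'(0+)=0$, Gronwall's lemma yields $w_+\equiv0$, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The boundary conditions of the CRTM and of the CFPM look different, but both express one balance law for the total distribution of cells. The passage from \eqref{weakeps} to \eqref{weak} is no harder than the Fokker-Planck limit without walls. The boundary conditions of the CFPM then follow from \eqref{weak}, from positivity, and from the fact that a wall holds only cells pointing into it. Steps~II--IV make no reference to tumbling, so they apply to any other approximation that has these three properties in the limit.

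\end{document}
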